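\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label=(\roman*),leftmargin=*}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rec}[thm]{Recall}
\newtheorem{obs}[thm]{Observation}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{subsection}
\newenvironment{restate}[2]{\par\medskip\noindent\textbf{\ref{#2}. #1.}\itshape}{\par\medskip}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\id}{\mathrm{id}}
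\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\To}{\Rightarrow}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\tj}{\tilde\jmath}
\newcommand{\tr}{\tilde r}
\newcommand{\teta}{\tilde\eta}

\title{Cartesian exponentiation in all dimensions and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Lurie, revisited by Riehl and Verity, says that pushforward along a cocartesian fibration of $\infty$-categories preserves cartesian fibrations. We prove this theorem and its converse for $(\infty,n)$-categories, for every $n\le\omega$ and one dimension at a time. An exponentiable functor is cocartesian in dimension $k$ if and only if its pushforward preserves the functors that are cartesian in dimension $k$, and it suffices to test this on product projections. Fibrations of every variance are thereby characterized by their pushforwards. We also construct the right adjoint to pullback between categories of fibrations, and determine when it agrees with the pushforward. Finally, for an arbitrary exponentiable functor of $\infty$-categories, we determine exactly which completeness hypotheses on fibers make its pushforward preserve cartesian fibrations.
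\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If the categories $E_b$ depend covariantly on an object $b$ of $B$ and the categories $F_b$ depend on it contravariantly, then the functor categories $\Fun(E_b,F_b)$ depend on it contravariantly. The fibrational form of this remark concerns pushforward. A functor $p\colon E\to B$ is \emph{exponentiable} if the pullback functor $p^*$ between slice categories has a right adjoint $\Pi_p$. Lurie \cite[3.2.2.12]{HTT}, \cite[Appendix B]{HA} proved that for a cocartesian fibration $p$ of $\infty$-categories:
\begin{enumerate}[label=(\alph*)]
\item $p$ is exponentiable, and
\item $\Pi_p$ carries cartesian fibrations over $E$ to cartesian fibrations over $B$.
\end{enumerate}
Riehl and Verity \cite{RV} derive both facts by presenting $p^*$ as an oplax colimit, and they show that $\Pi_p$ also preserves cartesian functors. They use this to prove that cartesian fibrations are monadic and comonadic over their families of fibers.

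In this paper we extend (b) to $(\infty,n)$-categories for all $1\le n\le\omega$, and we prove its converse. A fibration of $(\infty,n)$-categories is defined by one condition in each dimension. We call a functor \emph{cartesian in dimension $k$} if $k$-cells have cartesian lifts and cartesian $k$-cells are closed under composition. It turns out that these conditions can be treated separately. Write $A^p\to B$ for the pushforward of the projection $A\times E\to E$.

\begin{restate}{Theorem}{thm:main}
Let $p\colon E\to B$ be an exponentiable functor of $(\infty,n)$-categories and let $k\le n$ be a positive integer. The following are equivalent.
\begin{enumerate}
\item $p$ is cocartesian in dimension $k$.
\item $\Pi_p$ preserves the functors that are cartesian in dimension $k$.
\item $A^p\to B$ is cartesian in dimension $k$ for every $(\infty,n)$-category $A$.
\end{enumerate}
\end{restate}

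No lifts are required in the other dimensions, and (iii) does not ask that the cartesian lifts be natural in $A$. Theorem \ref{thm:forward} also identifies the cartesian cells of a pushforward.

A \emph{variance} $\epsilon$ chooses between ``cartesian'' and ``cocartesian'' in each of some set of dimensions, and $\bar\epsilon$ denotes the opposite choice. The variance is \emph{total} if it makes a choice in every dimension. For total variances, (a) is a theorem of Loubaton \cite{Loubaton} and of Gepner and Heine \cite{GH2}, so we obtain a statement with no hypothesis on $p$.

\begin{restate}{Corollary}{cor:total}
Let $\epsilon$ be a total variance. A functor $p$ of $(\infty,n)$-categories is an $\epsilon$-fibration if and only if $\Pi_p$ exists and preserves $\bar\epsilon$-fibrations.
\end{restate}

The closest earlier results are the following. For $n=2$, Abell\'an, Haugseng, and Martini \cite[\S4.5]{AHM}, building on work of Abell\'an and Stern, prove a form of (b) for decorated $(\infty,2)$-categories. For total variances, the implication from (i) to (ii) should also be compared with Loubaton's theory of smooth and proper morphisms of marked $(\infty,\omega)$-categories \cite[\S5.2]{Loubaton}. In the other direction, Ayala and Francis \cite{AF} for $n=1$ and Gepner and Heine \cite{GH2} for $n=\omega$ characterize cocartesian fibrations as the exponentiable functors that are locally cocartesian. For $n=1$, Anel and Weinberger \cite{AW} describe the functors that are ``strictly proper'' for cartesian fibrations as the exponentiable ones whose pullback preserves fully faithful right adjoints. Together with \cite{AF}, this comes close to the equivalence of (i) and (ii) for $n=1$, and our proof is organized around the same class of adjoints. To our knowledge, the converse is new for $n\ge2$, as are the statement for a single dimension and the sufficiency of (iii).

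We next consider the adjunction $p^*\dashv\Pi_p$ itself. The theorem that summarizes the results on pushforward in \cite{RV} states that this adjunction restricts to cartesian fibrations and cartesian functors. Both functors do restrict, but the adjunction generally does not; Example \ref{ex:counter} shows this for $p\colon[1]\to[0]$. The following theorem gives the correct statement in every dimension.

\begin{restate}{Theorem}{thm:adjoint}
Let $\epsilon$ be any variance and let $p\colon E\to B$ be an exponentiable $\epsilon$-fibration. Then $p^*\colon\Fib^{\bar\epsilon}(B)\to\Fib^{\bar\epsilon}(E)$ has a right adjoint, whose value at $F$ is a subobject of $\Pi_pF$. The adjunction $p^*\dashv\Pi_p$ restricts to these categories if and only if $p$ reflects the invertibility of $k$-cells for every $k$ in the domain of $\epsilon$.
\end{restate}

For a cocartesian fibration of $\infty$-categories, the last condition says that $p$ is a left fibration. For total variances, the existence of some right adjoint also follows from straightening; see \cite{AHM} for much more when $n=2$.

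Finally we return to $n=1$ and ask what remains of (b) when $p$ is merely exponentiable. By Theorem \ref{thm:main}, one must restrict the fibrations being pushed forward. We do so by requiring their fibers to have, and their transport functors to preserve, the limits indexed by a set $\cJ$ of small $\infty$-categories. Write $\Lift(e,\beta)$ for the $\infty$-category of lifts of an arrow $\beta$ of $B$ with domain $e$.

\begin{restate}{Theorem}{thm:limits}
Pushforward along an exponentiable functor of $\infty$-categories preserves $\cJ$-complete cartesian fibrations if and only if every $\Lift(e,\beta)$ lies in the saturation of $\cJ$.
\end{restate}

The plan of the paper is as follows. In \S\ref{sec:background}, we attach to each $k$ a notion of transformation between functors of $(\infty,n)$-categories, whose components are $k$-cells. Functors that are cartesian in dimension $k$ behave towards these as ordinary fibrations do towards natural transformations. In \S\ref{sec:pullback}, we study how pullback acts on such transformations and on the adjunctions they define. We prove the preservation theorem and construct the right adjoint in \S\ref{sec:pushforward}, and we prove the converse in \S\ref{sec:converse}. Theorem \ref{thm:limits} occupies \S\ref{sec:limits}. The proofs of Theorems \ref{thm:main} and \ref{thm:adjoint} use neither straightening for $(\infty,n)$-categories nor the Gray tensor product.

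\section{Background}\label{sec:background}

We fix conventions in \S\ref{ssec:fibrations}. In \S\ref{ssec:transformations}, we reduce questions about $k$-cells to questions about arrows. From now on, ``$n$-category'' means small $(\infty,n)$-category, and all constructions are homotopy invariant.

\subsection{Higher categories and their fibrations}\label{ssec:fibrations}

\begin{rec}[$n$-categories]
Let $\Cat_0=\cS$ be the $\infty$-category of spaces. For $n\ge1$, $\Cat_n$ is the $\infty$-category of Segal objects $X\colon\Delta^\op\to\Cat_{n-1}$ such that $X_0$ is a space and the Segal space obtained by taking cores is complete; see \cite{BSP,Nuiten}. The limit $\Cat_\omega$ along the core functors has the same description, with $\omega-1=\omega$. The homs $X(x,y)$ are the fibers of $X_1\to X_0\times X_0$.

We use the following standard facts. The $\infty$-category $\Cat_n$ is presentable and cartesian closed. Its limits and coproducts are computed levelwise, and its coproducts are disjoint and stable under pullback. Fully faithful and essentially surjective functors are equivalences. The homs of the exponential $X^{[a]}$ are
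\begin{equation}\label{eq:hom}
X^{[a]}(x,y)\simeq X(x_0,y_0)\times_{X(x_0,y_1)}X(x_1,y_1)\times_{X(x_1,y_2)}\cdots\times_{X(x_{a-1},y_a)}X(x_a,y_a).
\end{equation}
A natural transformation with invertible components is invertible, and an adjunction defined by natural transformations induces equivalences of homs. A \emph{$k$-cell} is a functor from the walking $k$-cell $D^k$, so identities on lower cells count as $k$-cells.
\end{rec}

\begin{defn}[cartesian cells]
Let $q\colon F\to E$ be a functor of $n$-categories. A $1$-cell $x\to y$ of $F$ is \emph{$q$-cartesian} if
\begin{equation}\label{eq:cart}
F(z,x)\longrightarrow E(qz,qx)\times_{E(qz,qy)}F(z,y)
\end{equation}
is an equivalence of $(n-1)$-categories for all $z$. For $k>1$, a $k$-cell is \emph{$q$-cartesian} if it is cartesian as a $(k-1)$-cell for the relevant functor $F(x,y)\to E(qx,qy)$. The functor $q$ is \emph{cartesian in dimension $k$} if:
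\begin{enumerate}
\item every $k$-cell of $E$ has a cartesian lift with any prescribed lift of its target, and
\item cartesian $k$-cells are closed under composition along $j$-cells for $0\le j\le k-2$.
\end{enumerate}
The cocartesian notions are dual.
\end{defn}

The usual elementary properties follow from \eqref{eq:cart}. Cartesian lifts are unique. A $k$-cell over an invertible $k$-cell is cartesian just when it is invertible. If $\varphi$ is cartesian, then a composite $\varphi\circ\psi$ along a $(k-1)$-cell is cartesian just when $\psi$ is. A cell of a pullback of $q$ is cartesian if its image in $F$ is. Hence functors that are cartesian in dimension $k$ are stable under pullback, and the cartesian $k$-cells of such a pullback are exactly those with cartesian image. A projection $A\times E\to E$ is cartesian in every dimension, and its cartesian cells are those whose component in $A$ is invertible.

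\begin{defn}[variances]
A \emph{variance} $\epsilon$ assigns the word ``cartesian'' or ``cocartesian'' to each member of a set $K$ of positive integers $\le n$. It is \emph{total} if $K$ contains all of these. An \emph{$\epsilon$-fibration} is a functor with the assigned property in each dimension $k\in K$. We write $\Fib^\epsilon(B)\subset(\Cat_n)_{/B}$ for the subcategory of $\epsilon$-fibrations and of those functors that preserve the corresponding (co)cartesian $k$-cells for $k\in K$.
\end{defn}

The total variances that alternate give the fibrations of \cite{Nuiten,GH1}, with the induction on homs unwound. Reversing the cells in any set of dimensions is an automorphism of $\Cat_n$, and it exchanges ``cartesian'' and ``cocartesian'' in exactly those dimensions. So each of our statements has duals, which we leave implicit. The next result is used only in Corollary \ref{cor:total}.

\begin{thm}[{Gepner--Heine \cite[4.7.3]{GH2}; cf.\ Loubaton \cite[\S5.2.2]{Loubaton}}]\label{thm:GH}
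A functor of $\omega$-categories that is cocartesian in all odd dimensions and cartesian in all even dimensions is exponentiable. \qed
\end{thm}

\subsection{Transformations in dimension \texorpdfstring{$k$}{k}}\label{ssec:transformations}

Fix a positive integer $k\le n$ and put $m=n-k+1$. Unwinding the definition of $\Cat_n$ through $k-1$ steps gives a fully faithful, limit-preserving embedding
\[
\Cat_n\hookrightarrow\cD:=\Fun\bigl((\Delta^\op)^{k-1},\Cat_m\bigr).
\]
We call the values $X_i$ of an object of $\cD$ its \emph{levels}, and we write $t=(1,\dots,1)$.

Let $X$ be an $n$-category. The objects of $X_t$ are the $(k-1)$-cells of $X$, and its arrows are the $k$-cells. It lies over the space $\Map(\partial D^{k-1},X)$, with the $(k-1)$-fold iterated homs of $X$ as fibers. If some coordinate of $i$ vanishes, then $X_i$ is a space. Otherwise, by the Segal conditions, $X_i$ lies over a space with fibers that are finite products of iterated homs. Thus an arrow of $X_i$ is a composable array of $k$-cells.

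\begin{lem}\label{lem:levelwise}
A functor $q\colon F\to E$ is cartesian in dimension $k$ if and only if each $q_i\colon F_i\to E_i$ is cartesian in dimension $1$ and the structure maps between levels preserve cartesian arrows. An arrow of $F_i$ is cartesian just when each of its constituent $k$-cells is.
\end{lem}
\begin{proof}
Suppose a functor lies over a map of spaces. Every arrow is then equivalent to an arrow in a fiber, and \eqref{eq:cart} lies over an equivalence of path spaces. So both the cartesianness of an arrow and the existence of lifts may be tested on fibers. For a product of functors, an arrow is cartesian just when its components are. This proves the last claim, and it shows that all $q_i$ have cartesian lifts just when $k$-cells do. The outer faces and degeneracies delete $k$-cells or insert identities, so they preserve cartesian arrows. The inner faces in the $(j+1)$st coordinate compose $k$-cells along $j$-cells.
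\end{proof}

\begin{defn}[transformations]
For $X,Y\in\cD$, define an $\infty$-category $\Fun(X,Y)$ by
\[
\Map(J,\Fun(X,Y))=\Map_\cD(X\times J,Y)=\Map_\cD(X,Y^J),
\]
where $J$ is an $\infty$-category and both $X\times J$ and $Y^J$ are formed levelwise. We call its arrows \emph{transformations}. This makes $\cD$ an $(\infty,2)$-category, and \emph{adjunction} will mean adjunction in its homotopy $2$-category. For objects over $B$, we write $\Fun_B(X,Y)$ for the fiber of $\Fun(X,Y)\to\Fun(X,B)$ over the given map.
\end{defn}

These notions depend on $k$. A transformation between functors of $n$-categories has a $k$-cell as its \emph{component} at each $(k-1)$-cell, and it is invertible just when these components are. For $k=1$ we recover natural transformations. For $k=2$ we obtain a homotopy coherent form of Lack's icons \cite{Lack}, and for larger $k$ a form of the iterated icons of Cheng and Gurski \cite{CG}.

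\begin{lem}\label{lem:cotensor}
If $X$ is an $n$-category, then so is $X^{[1]}\in\cD$.
\end{lem}
\begin{proof}
We use induction on $k$, the case $k=1$ being clear. For $k\ge2$, the object $X^{[1]}$ is obtained by applying the construction for $k-1$ to each $(n-1)$-category $X_a$. That construction preserves limits and fixes spaces, so only completeness needs proof. If $k\ge3$, it does not change cores, and there is nothing to check.

If $k=2$, the Segal space in question is $a\mapsto\Map([1],X_a)$. Its arrows are the $2$-cells of $X$ under horizontal composition $*$, and it contains the complete Segal space underlying $X$ as the subobject of invertible $2$-cells. It suffices to show that a $2$-cell $\alpha\colon f\To g$ with a horizontal inverse $\beta\colon f'\To g'$ is invertible. The $1$-cells $f,g,f',g'$ are equivalences, and
\[
\beta*\alpha\simeq(\beta g)\circ(f'\alpha)\simeq(g'\alpha)\circ(\beta f)
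\]
is invertible. So $\alpha$ has both a left and a right inverse.
\end{proof}

\begin{lem}\label{lem:representable}
If $q\colon F\to E$ is cartesian in dimension $k$, then $\Fun(X,F)\to\Fun(X,E)$ is a cartesian fibration for every $X$. Its cartesian arrows are the transformations with cartesian components.
\end{lem}
\begin{proof}
Let $P\subset F^{[1]}$ be spanned, fully in each level, by the cartesian arrows. Let $P'\subset F^{[2]}$ and $P''\subset F^{\Lambda^2_2}$ be spanned in the same way by the diagrams whose edge $1\to2$ is cartesian. These are objects of $\cD$ by Lemma \ref{lem:levelwise}. Consider
\[
P\longrightarrow E^{[1]}\times_EF\qquad\text{and}\qquad P'\longrightarrow E^{[2]}\times_{E^{\Lambda^2_2}}P''.
\]
These maps are levelwise essentially surjective, by the existence and the universal property of cartesian lifts respectively. They are levelwise fully faithful by \eqref{eq:hom}: apply \eqref{eq:cart} to the term $F_i(x_0,y_0)$ in the first case, and to the term $F_i(x_0,y_1)$ in the second. So both are equivalences. Mapping $X$ into the second shows that a transformation with cartesian components is a cartesian arrow. Mapping $X$ into the first shows that there are enough such lifts, and by uniqueness there are no other cartesian arrows.
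\end{proof}

\begin{obs}[suspensions]\label{obs:suspension}
The suspension of $Z$ has two objects and a single nontrivial hom $Z$. As a simplicial object, it is the pushout $\partial\Delta^1\sqcup_{\partial\Delta^1\times Z}\Delta^1\times Z$. Write $\Sigma\colon\Cat_m\to\Cat_n$ for the $(k-1)$-fold iterate of suspension. Thus $\Sigma[0]=D^{k-1}$, $\Sigma[1]=D^k$, and $\partial:=\Sigma\emptyset=\partial D^{k-1}$. Iterating the pushout formula gives
\[
(\Sigma Z)_i=\partial_i\sqcup(T_i\times Z)
\]
for finite sets $\partial_i$ and $T_i$ independent of $Z$, with $T_t$ a point. It also gives a natural map $(\Sigma Z)\times[1]\to\Sigma(Z\times[1])$ in $\cD$, which is the projection on $\partial_i\times[1]$ and the identity on $T_i\times Z\times[1]$.
\end{obs}

\section{Pullback and reflections}\label{sec:pullback}

Cartesian lifts can be encoded as extensions along fully faithful right adjoints. In \S\ref{ssec:reflections}, we show that cartesian functors admit these extensions, and that pullback along a cocartesian functor preserves these adjoints, both in dimension $k$. These facts are familiar for $\infty$-categories, and the proofs are formal. In \S\ref{ssec:transpose}, we determine which transformations can be transposed across $p^*\dashv\Pi_p$. Throughout, we write $E_Y=Y\times_BE$ for $Y$ over $B$.

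\subsection{Reflections}\label{ssec:reflections}

\begin{defn}[reflections]
A \emph{reflection} $(j,r,\eta)\colon U\to V$ consists of a functor $j\colon U\to V$ of $n$-categories, a left adjoint $r$ with invertible counit, and the unit $\eta\colon\id\To jr$.
\end{defn}

\begin{rec}\label{rec:recognition}
Suppose that $rj\simeq\id$ and that $\eta\colon\id\To jr$ has $\eta j$ and $r\eta$ invertible. Then $(j,r,\eta)$ is a reflection. Indeed, both triangle composites are invertible, so the equivalence $rj\simeq\id$ can be corrected to a counit \cite[\S2.1]{Elements}. Dually, if $\rho j\simeq\id$ and $\zeta\colon j\rho\To\id$ has $\zeta j$ and $\rho\zeta$ invertible, then $j\dashv\rho$ with counit $\zeta$.
\end{rec}

\begin{ex}\label{ex:reflections}
We need two reflections.
\begin{enumerate}
\item Given $g\colon G\to B$, form $V=B^{[1]}\times_BG$ using the codomain map. This is an $n$-category by Lemma \ref{lem:cotensor}. It carries projections $v\colon V\to B$ and $r\colon V\to G$ and a universal transformation $\kappa\colon v\To gr$. The identity of $g$ induces $j\colon G\to V$, and there is a reflection $(j,r,\eta)$ with $v\eta=\kappa$.
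\item By Observation \ref{obs:suspension}, the reflection of $[1]$ onto $\{1\}$ suspends to a reflection whose right adjoint is the target inclusion $j\colon D^{k-1}\to D^k$. The only nonidentity component of its unit is the top cell of $D^k$.
\end{enumerate}
\end{ex}

\begin{lem}\label{lem:extension}
Let $q\colon F\to E$ be cartesian in dimension $k$, let $(j,r,\eta)\colon U\to V$ be a reflection, and let $v\colon V\to E$. Call $s\in\Fun_E(V,F)$ \emph{extended} if $s\eta$ is cartesian.
\begin{enumerate}
\item Every object of $\Fun_E(U,F)$ is the restriction of an extended object.
\item If $s$ is extended, then restriction $\Map(s',s)\to\Map(s'j,sj)$ is an equivalence for every $s'\in\Fun_E(V,F)$.
\end{enumerate}
In particular, an arrow between extended objects is invertible if its restriction to $U$ is.
\end{lem}
\begin{proof}
For (i), given $s_0$, use Lemma \ref{lem:representable} to choose a cartesian lift $\chi\colon s\To s_0r$ of $v\eta$. Then $\chi j$ is cartesian over an invertible transformation, so it is invertible. Together with the counit, it identifies $sj$ with $s_0$ over $E$. By interchange,
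\[
(\chi jr)\circ(s\eta)\simeq(s_0r\eta)\circ\chi .
\]
Since $\chi jr$ and $r\eta$ are invertible, $s\eta$ is cartesian.

For (ii), composition with the cartesian arrow $s\eta$ identifies the transformations $s'\To s$ over $\id_v$ with the transformations $s'\To sjr$ over $v\eta$. The adjunction $j^*\dashv r^*$ identifies the latter with the transformations $s'j\To sj$ over $\id_{vj}$. By a triangle identity, the composite identification is restriction.
\end{proof}

\begin{lem}\label{lem:pullback}
Let $p\colon E\to B$ be cocartesian in dimension $k$, let $(j,r,\eta)\colon U\to V$ be a reflection, and let $v\colon V\to B$. Then the pullback $\tj\colon E_U\to E_V$ of $j$ belongs to a reflection $(\tj,\tr,\teta)$. The component of $\teta$ at $(c,x)$ is $(\eta_c,u)$, where $u$ is the cocartesian lift of $v\eta_c$ with source $x$.
\end{lem}
\begin{proof}
The projection $\pi\colon E_V\to V$ is cocartesian in dimension $k$. Let $\teta$ be the cocartesian lift of $\eta\pi$ with source the identity. Its target lies over $jr\pi$, so it has the form $\tj\tr$. The transformation $\teta\tj$ is cocartesian over an invertible one, so it is invertible. Each $\Fun(X,\tj)$ is a pullback of the fully faithful functor $\Fun(X,j)$, and it follows that $\tr\tj\simeq\id$. By interchange,
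\[
(\tj\tr\teta)\circ\teta\simeq(\teta\tj\tr)\circ\teta,
\]
so $\tj\tr\teta$ is cocartesian by cancellation. It lies over the invertible transformation $jr\eta\pi$. Hence it is invertible, and so is $\tr\teta$. Now apply Recall \ref{rec:recognition}.
\end{proof}

\subsection{Transposing transformations}\label{ssec:transpose}

Let $p\colon E\to B$ be exponentiable and let $q\colon F\to E$ be any functor. Write $g\colon G\to B$ for $\Pi_pq$ and $\ev\colon E_G\to F$ for the counit. Pulling back and composing with $\ev$ defines a functor
\[
\Phi\colon\Fun_B(Y,G)\longrightarrow\Fun_E(E_Y,F),
\]
which is natural in the $n$-categories $Y$ and $F$ and is an equivalence on cores. For $k=1$ it is an equivalence, since $E_{Y\times J}=E_Y\times J$. For $k>1$ the object $Y\times J$ of $\cD$ need not be an $n$-category, and $\Phi$ need not be full. The following is enough for our purposes.

\begin{lem}\label{lem:transpose}\leavevmode
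\begin{enumerate}
\item If $Y=\Sigma Z$, then $\Phi$ identifies the space of arrows of $\Fun_B(Y,G)$ with the space of those arrows of $\Fun_E(E_Y,F)$ whose restriction to $E_\partial$ is invertible.
\item Let $\tau$ be a $k$-cell of $G$ over the identity of a $(k-1)$-cell $b$. If $\ev(\tau,\id_x)$ is invertible for every $(k-1)$-cell $x$ of $E$ over $b$, then $\tau$ is invertible.
\item The functor $\Phi$ is conservative for every $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $Y'=\Sigma(Z\times[1])$, regarded over $B$ through $Y$. By Observation \ref{obs:suspension}, and since coproducts in $\Cat_m$ are stable under pullback, there are levelwise pushouts
\[
Y'\simeq(Y\times[1])\sqcup_{\partial\times[1]}\partial,\qquad
E_{Y'}\simeq(E_Y\times[1])\sqcup_{E_\partial\times[1]}E_\partial,
\]
the second being the base change of the first. Each object of $\partial_t$ is degenerate on a level at which $G$ is a space, so every transformation between functors $\partial\to G$ is invertible. Therefore $\Map_B(Y',G)$ is the space of all arrows of $\Fun_B(Y,G)$. By the second pushout, $\Map_E(E_{Y'},F)$ is the space of arrows of $\Fun_E(E_Y,F)$ that are invertible on $E_\partial$. Under these identifications $\Phi$ is the transposition equivalence, which proves (i).

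For (ii), take $Y=D^{k-1}$, mapped to $B$ by $b$. Then $\tau\colon Y'\to G$ defines an arrow $\alpha$ of $\Fun_B(Y,G)$. The components of $\Phi\alpha$ outside $E_\partial$ are the cells $\ev(\tau,\id_x)$, so $\Phi\alpha$ is equivalent to an identity arrow. By (i), so is $\alpha$. Statement (iii) follows by applying (ii) to each component of a transformation.
\end{proof}

\section{Pushforward along a cocartesian fibration}\label{sec:pushforward}

In this section $p\colon E\to B$ is exponentiable, and we keep the notation of \S\ref{ssec:transpose}. We prove the preservation theorem in \S\ref{ssec:forward}. In \S\ref{ssec:adjoint}, we use its description of cartesian cells to find the right adjoint to pullback of fibrations.

\subsection{Preservation of fibrations}\label{ssec:forward}

\begin{thm}\label{thm:forward}
If $p$ is cocartesian in dimension $k$ and $q\colon F\to E$ is cartesian in dimension $k$, then $g=\Pi_pq$ is cartesian in dimension $k$. A $k$-cell $\sigma$ of $G=\Pi_pF$ is cartesian if and only if $\ev(\sigma,u)$ is $q$-cartesian for every $p$-cocartesian $k$-cell $u$ over $g\sigma$. In particular, if a functor between two such objects over $E$ preserves cartesian $k$-cells, then so does its pushforward.
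\end{thm}
\begin{proof}
Let $(j,r,\eta)\colon G\to V=B^{[1]}\times_BG$ be the reflection of Example \ref{ex:reflections}(i), and regard $V$ over $B$ by $v$. Lemma \ref{lem:pullback} gives a reflection $(\tj,\tr,\teta)\colon E_G\to E_V$. By Lemma \ref{lem:extension}, $\ev$ is the restriction of an extended object of $\Fun_E(E_V,F)$. This object has the form $\Phi\rho$ for a functor $\rho\colon V\to G$ over $B$, and $\rho j\simeq\id$ over $B$. The transformation
\[
\chi:=\rho\eta\colon\rho\To\rho jr\simeq r
\]
lifts $\kappa$. We show that its components are cartesian.

By the universal property of $V$, there is an arrow $\zeta\colon j\rho\To\id$ in $\Fun_B(V,V)$ with $r\zeta=\chi$. Both $v\zeta j$ and $r\zeta j=\rho\eta j$ are invertible, so $\zeta j$ is invertible. Thus $\Phi(\rho\zeta)$ is an endomorphism of the extended object $\Phi\rho$ whose restriction to $E_G$ is invertible. It is invertible by Lemma \ref{lem:extension}, and so $\rho\zeta$ is invertible by Lemma \ref{lem:transpose}(iii). By Recall \ref{rec:recognition}, $j\dashv\rho$ with counit $\zeta$. At each level $i$, this adjunction and \eqref{eq:hom} give equivalences
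\[
G_i(z,\rho c)\simeq V_i(jz,c)\simeq B_i(gz,vc)\times_{B_i(gz,grc)}G_i(z,rc),
\]
which say that $\chi_c$ is cartesian.

An object $c$ of $V_i$ is an arbitrary arrow of $B_i$ together with a lift of its target. So $g_i$ has cartesian lifts, and every cartesian arrow is equivalent to some $\chi_c$. The structure maps carry components of $\chi$ to components of $\chi$. By Lemma \ref{lem:levelwise}, $g$ is cartesian in dimension $k$.

If $u$ is cocartesian over $\kappa_c$, then $\ev(\chi_c,u)=(\Phi\rho)(\eta_c,u)$ is a component of $(\Phi\rho)\teta$, so it is cartesian. Hence every cartesian $k$-cell has the stated property. Conversely, let $\sigma$ have this property, and factor it as $\chi_c\circ\tau$ with $\tau$ over an identity $\id_b$. Given $x$ over $b$, let $u$ be the cocartesian lift of $g\sigma$ with source $x$. Then
\[
\ev(\sigma,u)\simeq\ev(\chi_c,u)\circ\ev(\tau,\id_x).
\]
By cancellation $\ev(\tau,\id_x)$ is cartesian. It lies over an identity, so it is invertible. By Lemma \ref{lem:transpose}(ii), $\tau$ is invertible, and therefore $\sigma$ is cartesian.
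\end{proof}

\subsection{The right adjoint to pullback of fibrations}\label{ssec:adjoint}

When $p$ is an $\epsilon$-fibration, Theorem \ref{thm:forward} shows that $p^*$ and $\Pi_p$ restrict to functors between $\Fib^{\bar\epsilon}(B)$ and $\Fib^{\bar\epsilon}(E)$. The restrictions need not be adjoint.

\begin{ex}\label{ex:counter}
Let $n=1$, let $p\colon[1]\to[0]$, and let $F=[1]\times[1]\to[1]$ be a projection. There are three cartesian functors from $[0]$ to $\Pi_pF=[1]^{[1]}$. There are only two from $p^*[0]=[1]$ to $F$, namely the constant sections.
\end{ex}

\begin{rec}[subobjects]\label{rec:sub}
Let $C$ be a class of $d$-cells of $X$ that is closed under equivalence, under all compositions, and under passage to the identity on an iterated source or target. Then there is a subobject of $X$ through which a functor factors just when it sends every $d$-cell into $C$. In the description of \S\ref{ssec:transformations} with $k=d+1$, it is given in each level by the full subcategory on the arrays of cells from $C$.
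\end{rec}

\begin{thm}\label{thm:adjoint}
Let $\epsilon$ be any variance and let $p\colon E\to B$ be an exponentiable $\epsilon$-fibration. Then $p^*\colon\Fib^{\bar\epsilon}(B)\to\Fib^{\bar\epsilon}(E)$ has a right adjoint, whose value at $F$ is a subobject of $\Pi_pF$. The adjunction $p^*\dashv\Pi_p$ restricts to these categories if and only if $p$ reflects the invertibility of $k$-cells for every $k$ in the domain $K$ of $\epsilon$.
\end{thm}
\begin{proof}
By reversing cells, assume that $p$ is cocartesian and $q\colon F\to E$ is cartesian in each dimension in $K$. For $k\in K$, call a $(k-1)$-cell $\gamma$ of $G=\Pi_pF$ \emph{strong} if $\ev(\id_\gamma,u)$ is cartesian for every $k$-cell $u$ of $E$ over $\id_{g\gamma}$.

By Recall \ref{rec:sub}, the cartesian $k$-cells determine a subobject $F^{(k)}\subset F$. A cell $D^{k-1}\to G$ factors through the subobject $\Pi_pF^{(k)}\subset G$ just when it sends every $(k-1)$-cell of $D^{k-1}$ to a strong cell. Being the cells of a subobject, these form a class to which Recall \ref{rec:sub} applies. Intersecting over $k$, we obtain a subobject $G^c\subset G$ through which a functor factors just when it sends $(k-1)$-cells to strong cells for all $k\in K$.

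We claim that $G^c\to B$ is an $\bar\epsilon$-fibration whose cartesian cells are those that are cartesian in $G$. Fix $l\in K$, and form levels and transformations in dimension $l$. We use the following cancellation rule: if $\varphi$ is a cartesian $l$-cell of $F$, if $w$ is a $k$-cell with $k\ge l$, and if their composite $\varphi\circ w$ along an $(l-1)$-cell is cartesian, then $w$ is cartesian. For $k>l$ this holds because, by \eqref{eq:cart}, composition with $\varphi$ gives a pullback square of homs.

Let $\sigma\colon a\to a'$ be a cartesian $l$-cell of $G$ with $a'$ in $G^c$. We first show that $\sigma$ lies in $G^c$. Write $f=\Phi\sigma\colon E_{D^l}\to F$, and let $w$ be a $k$-cell of $E_{D^l}$ over an identity, where $k\in K$. We need $fw$ to be cartesian. If $k<l$, then $w$ lies over the target of $D^l$, so this holds by hypothesis. If $k\ge l$, regard $w$ as a cell of $(E_{D^l})_t$ between objects $x$ and $x'$. Pull back the reflection of Example \ref{ex:reflections}(ii) using Lemma \ref{lem:pullback}. Naturality of $\teta$ gives
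\[
f(\teta_{x'})\circ fw\simeq f(\tj\tr w)\circ f(\teta_x).
\]
The transformation $f\teta$ is cartesian by Theorem \ref{thm:forward}, and $f(\tj\tr w)$ is cartesian because $a'$ lies in $G^c$. So the right side is cartesian, and hence so is $fw$.

To see that $\sigma$ is cartesian in $G^c$, let $z$ be an $(l-1)$-cell of $G^c$ and let $\tau$ be a cell of $G_t(z,a)$ with $\sigma\circ\tau$ in $G^c$. We must show that $\tau$ lies in $G^c$. For $k\in K$, each $(k-1)$-cell in the image of $\tau$ either comes from $z$ or $a$, or else $k>l$ and it is a cell $\tau'$ of $G_t(z,a)$ with $\sigma\circ\tau'$ strong. In the latter case, let $u$ be a $k$-cell over $\id_{g\tau'}$, and let $u'$ be the cocartesian lift of $g\sigma$ starting at the $(l-1)$-dimensional target of $u$. Then
\[
\ev(\sigma,u')\circ\ev(\id_{\tau'},u)\simeq\ev(\id_{\sigma\circ\tau'},u'\circ u)
\]
is cartesian, and cancellation shows that $\tau'$ is strong. The claim now follows from the uniqueness of cartesian lifts.

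Next let $Y\in\Fib^{\bar\epsilon}(B)$ and let $s\colon Y\to G$ be a functor over $B$. The cartesian $k$-cells of $E_Y\to E$ are the pairs $(\sigma,u)$ with $\sigma$ cartesian. Each factors as a cartesian cell $(\sigma,u')$ with $u'$ cocartesian, followed by a cartesian cell $(\id,u'')$. By Theorem \ref{thm:forward}, $\Phi s$ sends the cells of the first kind to cartesian cells just when $s$ is a morphism of fibrations. It does so for the second kind just when $s$ factors through $G^c$. Hence, naturally in $Y$,
\[
\Map_{\Fib^{\bar\epsilon}(E)}(E_Y,F)\simeq\Map_{\Fib^{\bar\epsilon}(B)}(Y,G^c).
\]

This provides the right adjoint, and it shows that $p^*\dashv\Pi_p$ restricts just when $G^c=G$ for all $F$. If $p$ reflects the invertibility of $k$-cells, then every $(k-1)$-cell is strong. Conversely, take $F=E\times E$ and let $B\to G$ be the transpose of the diagonal. If this factors through $G^c$, then every $k$-cell of $E$ over an identity is invertible, for each $k\in K$.
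\end{proof}

\section{Exponentials detect cocartesian fibrations}\label{sec:converse}

We now prove the converse of Theorem \ref{thm:forward}. Until Theorem \ref{thm:main}, we assume that $p\colon E\to B$ is exponentiable and that $A^p\to B$ is cartesian in dimension $k$ for every $n$-category $A$. Transposition takes the form
\[
\Phi\colon\Fun_B(Y,A^p)\longrightarrow\Fun(E_Y,A).
\]
The difficulty is that the cartesian lifts in $A^p$ are not assumed to be natural in $A$. We establish this naturality in \S\ref{ssec:cell} by doubling the source of a cell. In \S\ref{ssec:global}, we then construct cocartesian lifts by a Yoneda argument.

\subsection{Over a single cell}\label{ssec:cell}

\begin{ntn}[the double]\label{ntn:double}
Fix $\beta\colon D^k\to B$ and put $X=E_{D^k}$. Let $\tj\colon X^1\to X$ be the pullback of the target inclusion $j\colon D^{k-1}\to D^k$, and note that $E_\partial\subset X^1$. Let $\Lambda$ be the poset $0\to1\leftarrow0'$, which folds onto $[1]$. The \emph{double} of $X$ is
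\[
C=X\times_{\Sigma[1]}\Sigma\Lambda .
\]
The projection $\varphi\colon C\to X$ has two sections $\iota,\iota'$, with a common restriction $a\colon X^1\to C$. In each level, $a$ is the inclusion of a full subcategory.
\end{ntn}

By Example \ref{ex:reflections}(ii), an object of $\Fun_B(D^k,A^p)$ is extended just when it is a cartesian $k$-cell.

\begin{lem}\label{lem:local}
The functor $\tj\colon X^1\to X$ belongs to a reflection $(\tj,\tr,\teta)$.
\end{lem}
\begin{proof}
Let $s$ be the cartesian $k$-cell of $C^p$ over $\beta$ whose target transposes to $a$. Put $L=\Phi s\colon X\to C$, so that $L\tj\simeq a$. Applying Lemma \ref{lem:extension}(ii) to the transposes of $\iota$ and $\iota'$, we obtain transformations
\[
\lambda\colon\iota\To L\qquad\text{and}\qquad\lambda'\colon\iota'\To L
\]
that are invertible on $X^1$.

Recall that $(\Sigma\Lambda)_i=\partial_i\sqcup(T_i\times\Lambda)$. An object $x$ of $X_i$ outside $X^1_i$ lies over $(y,0)$ for some $y\in T_i$. The image of $Lx$ in $(\Sigma\Lambda)_i$ receives arrows from both $(y,0)$ and $(y,0')$, so it is $(y,1)$. Hence $L$ factors as $a\tr$ for a functor $\tr\colon X\to X^1$, and $\tr\tj\simeq\id$. Put $\teta=\varphi\lambda\colon\id\To\tj\tr$. This is invertible on $X^1$.

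The transformation $L\teta\colon L\To L\tj\tr\simeq L$ is also invertible on $X^1$. By Lemma \ref{lem:transpose}, it is the image under $\Phi$ of an endomorphism $\alpha$ of $s$ with $\alpha j$ invertible. By Lemma \ref{lem:extension}, $\alpha$ is invertible. So $a\tr\teta$ is invertible, and hence so is $\tr\teta$. Now apply Recall \ref{rec:recognition}.
\end{proof}

\begin{lem}\label{lem:absolute}
For any $A$, a $k$-cell $s$ of $A^p$ over $\beta$ is cartesian if and only if $(\Phi s)\teta$ is invertible.
\end{lem}
\begin{proof}
Let $s$ be cartesian and put $f=\Phi s$. The transformation $f\teta\colon f\To f\tj\tr$ is invertible on $X^1$. By Lemma \ref{lem:transpose}, it is the image of an arrow $\alpha\colon s\to s'$ with $\alpha j$ invertible. By Lemma \ref{lem:extension}(ii), $\alpha$ has a retraction. So $f$ is a retract of $f\tj\tr$ in $\Fun(X,A)$. The latter functor inverts $\teta$, and therefore so does $f$.

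Conversely, suppose that $\Phi s$ inverts $\teta$. Lemma \ref{lem:extension} provides an arrow $\alpha\colon s\to s'$ with $s'$ cartesian and $\alpha j$ invertible. Both $\Phi s$ and $\Phi s'$ invert $\teta$, so by interchange $\Phi\alpha$ is equivalent to the invertible transformation $(\Phi\alpha)\tj\tr$. As $\Phi$ is conservative, $\alpha$ is invertible.
\end{proof}

\begin{cor}\label{cor:natural}
The following functors over $B$ preserve cartesian $k$-cells:
\begin{enumerate}
\item the functor $h^p\colon A^p\to A'^p$ induced by any $h\colon A\to A'$;
\item the functor $\delta\colon A\times B\to A^p$ that transposes to the projection $A\times E\to A$.
\end{enumerate}
\end{cor}
\begin{proof}
The criterion of Lemma \ref{lem:absolute} is preserved by composition with $h$. For (ii), a cartesian $k$-cell of $A\times B$ has an identity as its component in $A$. Its image under $\delta$ therefore transposes to a functor $X\to A$ that factors through $D^{k-1}$. Such a functor inverts $\teta$, because the levels of $D^{k-1}$ are sets.
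\end{proof}

\subsection{The characterization}\label{ssec:global}

\begin{prop}\label{prop:converse}
The functor $p$ is cocartesian in dimension $k$.
\end{prop}
\begin{proof}
Apply Example \ref{ex:reflections}(i) to $\id_B$. We obtain a reflection $(j,r,\eta)\colon B\to V=B^{[1]}$, where $r$ is the codomain map and $V$ lies over $B$ by the domain map $v$. Put $W=E_V$, with projection $\pi\colon W\to V$, and let $\tj\colon E\to W$ be the pullback of $j$.

Call a functor $f\colon W\to A$ \emph{good} if its transpose $V\to A^p$ is extended. By Corollary \ref{cor:natural}(i), if $f$ is good then so is any composite $hf$. The functor $r\pi\colon W\to B$ is good by Corollary \ref{cor:natural}(ii), because its transpose is $\delta\circ(r,v)$ and $r\eta$ is invertible.

By Lemma \ref{lem:extension}(i), there is a good functor $\ell\colon W\to E$ with $\ell\tj\simeq\id$. Then $\tj\ell$ is good. So Lemma \ref{lem:extension}(ii) gives an arrow $\alpha$ in $\Fun_B(V,W^p)$ from the transpose of $\id_W$ to that of $\tj\ell$, with $\alpha j$ invertible. Put
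\[
\theta=\Phi\alpha\colon\id_W\To\tj\ell,
\]
so that $\theta\tj$ is invertible. If $f$ is good, then $f^p\alpha$ is an arrow between extended objects with invertible restriction, and so $f\theta$ is invertible. In particular $\ell\theta$ and $r\pi\theta$ are invertible. By Recall \ref{rec:recognition}, $\ell\dashv\tj$ with unit $\theta$.

An object $w$ of $W_i$ consists of an object $x$ of $E_i$ and an arrow $px\to b$ of $B_i$. Since $r\pi\theta$ is invertible, the image $x\to\ell w$ of $\theta_w$ in $E_i$ is a lift of this arrow. The adjunction gives equivalences
\[
E_i(\ell w,z)\simeq W_i(w,\tj z)\simeq E_i(x,z)\times_{B_i(px,pz)}B_i(b,pz),
\]
so the lift is cocartesian. These lifts are the components of a single transformation, so the structure maps preserve them. The dual of Lemma \ref{lem:levelwise} completes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $1\le n\le\omega$, let $p\colon E\to B$ be an exponentiable functor of $n$-categories, and let $k\le n$ be a positive integer. The following are equivalent.
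\begin{enumerate}
\item $p$ is cocartesian in dimension $k$.
\item $\Pi_p$ preserves the functors that are cartesian in dimension $k$.
\item $A^p\to B$ is cartesian in dimension $k$ for every $n$-category $A$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:forward} shows that (i) implies (ii), of which (iii) is a special case. Proposition \ref{prop:converse} shows that (iii) implies (i).
\end{proof}

\begin{cor}\label{cor:total}
Let $\epsilon$ be a total variance. A functor $p$ of $n$-categories is an $\epsilon$-fibration if and only if $\Pi_p$ exists and preserves $\bar\epsilon$-fibrations.
\end{cor}
\begin{proof}
An $\epsilon$-fibration is trivially cartesian and cocartesian in the dimensions above $n$. After reversing cells, Theorem \ref{thm:GH} shows that it is exponentiable in $\Cat_\omega$. The $n$-core of that pushforward is a pushforward in $\Cat_n$. Now apply Theorem \ref{thm:main} or its dual in each dimension, noting that projections are $\bar\epsilon$-fibrations.
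\end{proof}

In the setting of \cite{RV}, the pushforward of simplicial sets always exists, and exponentiability need not be mentioned at all.

\begin{cor}
An isofibration $p\colon E\to B$ of quasi-categories is a cocartesian fibration if and only if the pushforward of simplicial sets along $p$ preserves cartesian fibrations.
\end{cor}
\begin{proof}
One direction is the theorem of Lurie and Riehl--Verity. For the other, the pushforward of $A\times E\to E$ is an inner fibration for every quasi-category $A$. So for every $2$-simplex of $B$, restriction $A^{E_{\Delta^2}}\to A^{E_{\Lambda^2_1}}$ is a trivial fibration. Hence $E_{\Lambda^2_1}\to E_{\Delta^2}$ is a Joyal equivalence, which says that $p$ is flat. By \cite[\S B.3]{HA}, pullback along a flat isofibration is left Quillen for the sliced Joyal model structures. Thus $p$ is exponentiable and the simplicial pushforward computes $A^p$. Now apply Theorem \ref{thm:main}.
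\end{proof}

\section{Pushforward along an exponentiable functor}\label{sec:limits}

In this section $n=k=1$, so that $\Phi$ is an equivalence. When $p$ is only exponentiable, the extensions used in Theorem \ref{thm:forward} become Kan extensions, whose existence requires limits. The double of Notation \ref{ntn:double} shows that these limits cannot be avoided.

\subsection{Fibrations with limits}

\begin{defn}
Let $\cJ$ be a small set of small $\infty$-categories. An $\infty$-category is \emph{$\cJ$-complete} if it has the limits indexed by members of $\cJ$. A cartesian fibration is \emph{$\cJ$-complete} if its fibers are $\cJ$-complete and its transport functors preserve these limits. Following Albert and Kelly \cite{AK}, we say that $J$ lies in the \emph{saturation} of $\cJ$ if all $\cJ$-complete $\infty$-categories have $J$-limits, and all functors between them that preserve $\cJ$-limits also preserve $J$-limits.
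\end{defn}

For $e\in E$ and $\beta\colon pe\to b$, let $\Lift(e,\beta)$ be the fiber of $E_{e/}\to B_{pe/}$ over $\beta$.

\begin{thm}\label{thm:limits}
For an exponentiable functor $p\colon E\to B$ of $\infty$-categories, the following are equivalent.
\begin{enumerate}
\item Every $\Lift(e,\beta)$ lies in the saturation of $\cJ$.
\item $\Pi_p$ preserves $\cJ$-complete cartesian fibrations.
\item $A^p\to B$ is a cartesian fibration for every $\cJ$-complete $A$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i), and let $q\colon F\to E$ be a $\cJ$-complete cartesian fibration. By the dual of \cite[4.3.1.11]{HTT}, it admits all $q$-limits whose shape lies in the saturation of $\cJ$. Let $(j,r,\eta)\colon U\to V$ be a reflection, let $v\colon V\to B$, and let $w=(c,e)$ be an object of $E_V$. We claim that
\[
\Lift(e,v\eta_c)\longrightarrow(E_U)_{w/}
\]
is initial. An object of the target is an arrow $(c,e)\to(c',e')$ with $c'\in U$, and $c\to c'$ factors uniquely through $\eta_c$. The comma category over this object is therefore the $\infty$-category of factorizations of $e\to e'$ above the resulting factorization in $B$. It is weakly contractible by the Conduch\'e criterion for exponentiability \cite{AF}, \cite[\S B.3]{HA}. This proves the claim.

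Consequently $q$-right Kan extensions along $E_U\subset E_V$ exist, and the restriction functor $\Fun_E(E_V,F)\to\Fun_E(E_U,F)$ has a fully faithful right adjoint \cite[\S4.3.2]{HTT}. In particular, each object of $\Fun_E(E_U,F)$ has an extension whose endomorphisms are invertible whenever their restrictions are. This is the only property of $\Phi\rho$ used in Theorem \ref{thm:forward} to construct cartesian lifts, so $\Pi_pq$ is a cartesian fibration.

Relative limits in functor categories are computed pointwise, by the dual of \cite[3.2.2.9]{HA}. So each $\Fun_E(E_Y,F)$ is $\cJ$-complete, and the restriction functors preserve $\cJ$-limits. This applies to the fibers of $\Pi_pq$. By Lemma \ref{lem:extension}, transport along an arrow $[1]\to B$ is the right adjoint of restriction to $\{1\}$, followed by restriction to $\{0\}$. It therefore preserves $\cJ$-limits. This proves (ii), which clearly implies (iii).

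Now assume (iii). Fix $\beta$ and form $X$, $X^1$, and $C$ as in Notation \ref{ntn:double}. Let $A\subset\Fun(C,\cS)^\op$ be the closure under $\cJ$-limits of the image of the Yoneda embedding $y$. It is essentially small and $\cJ$-complete. Let $L\colon X\to A$ be the transpose of the cartesian lift of $\beta$ to $A^p$ with target $ya$. As in Lemma \ref{lem:local}, there are transformations $y\iota\To L$ and $y\iota'\To L$ that are invertible on $X^1$. Thus the copresheaf $Lx$ maps to both $C(\iota x,-)$ and $C(\iota'x,-)$, so it is empty outside $X^1$.

Let $Rx\subset C(\iota x,-)$ be the subfunctor that agrees with $C(\iota x,-)$ on $X^1$ and is empty elsewhere. Then $y\iota\To L$ factors through a transformation $R\To L$ of functors $X\to\Fun(C,\cS)^\op$, which is invertible on $X^1$. By the density of corepresentables, $R$ is the right Kan extension of $ya$ along $\tj$. So there is a transformation $L\To R$ that is inverse to the previous one on $X^1$. The two composites are identities, by the universal property of $R$ and by Lemma \ref{lem:extension}(ii) for $L$. Hence every $Rx$ lies in $A$.

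Finally, let $e$ lie over the source of $\beta$. The $\infty$-category of elements of $Re$ is $J=\Lift(e,\beta)$, so $\Fun(J,\cS)\simeq\Fun(C,\cS)_{/Re}$. Let $d\colon J\to D$ be a diagram, and let $h\colon D\to D'$ be a functor between $\cJ$-complete $\infty$-categories that preserves $\cJ$-limits. Consider the copresheaves $M$ on $C$ such that, for every map $M\to Re$, the limit of $d$ with the corresponding weight exists and is preserved by $h$. This class contains the corepresentables. It is closed under $\cJ$-limits in $\Fun(C,\cS)^\op$, since weighted limits take colimits of weights to limits. So it contains $Re$. The identity of $Re$ corresponds to the terminal weight, so $d$ has a limit preserved by $h$. This proves (i).
\end{proof}

The saturation of the empty set consists of the $\infty$-categories with an initial object. In that case (i) says that $p$ is locally cocartesian, which for an exponentiable functor is equivalent to being cocartesian \cite{AF}, and we recover Theorem \ref{thm:main} for $n=1$. At the other extreme, every exponentiable functor satisfies (i) when $\cJ$ is the set of its own categories of lifts.

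\end{document}
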